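\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abar}{\bar a}
\newcommand{\bbar}{\bar b}
\newcommand{\cbar}{\bar c}
\newcommand{\dbar}{\bar d}
\newcommand{\ebar}{\bar e}
\newcommand{\mbar}{\bar m}
\newcommand{\xbar}{\bar x}
\newcommand{\ybar}{\bar y}
\newcommand{\zbar}{\bar z}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\CC}{\mathfrak C}
\newcommand{\QF}{\mathrm{QF}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rtp}{\mathrm{rtp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title[Mutual algebraicity, types, and decompositions]
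{Mutual algebraicity, non-algebraic types, and decompositions: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Braunfeld and Laskowski characterized the mutually algebraic theories both by
decompositions of their models into small pieces and by a uniform bound on the
number of coordinate-wise non-algebraic types over models. We give a short proof
of both characterizations from the definition of mutual algebraicity, using no
stability theory and no expansions by unary predicates.
\end{abstract}

\maketitle

\section{Introduction}

Structure theorems in model theory often come with a converse: if the models of
a theory cannot be cut into well-behaved pieces, then the theory has many types.
A particularly clean instance concerns the \emph{mutually algebraic} theories,
whose definable sets are boolean combinations of definable relations of bounded
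degree. Braunfeld and Laskowski \cite[Theorem 3.1]{BL} proved that a theory is
mutually algebraic exactly when its models split into small pieces forming a
congruence over a small base. It does not matter which bound is put on the
pieces, which formulas the congruence respects, or whether the pieces must yield
elementary submodels. They also proved \cite[Theorem 3.3]{BL} that these are
exactly the \emph{bounded} theories, for which a single cardinal bounds the
number of coordinate-wise non-algebraic types over all models. The link between
boundedness and decompositions goes back to Baldwin and Shelah
\cite[Corollary 6.1.8]{BS}.

In this note we prove both theorems in full, starting from the definitions. The
argument in \cite{BL} is brief, but it rests on three earlier results. The first
produces an equivalence relation with infinitely many infinite classes in a
unary expansion of any theory that is not mutually algebraic
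\cite[Theorem 3.2]{Exp}. Its proof uses the theory of monadic stability and
monadic NIP, and the theorem that the mutually algebraic theories are the weakly
minimal trivial ones. The second transfers type counts from the expansion back
to quantifier-free formulas, at a cost of $\beth_{\omega+1}$
\cite[Lemmas 4.6, 4.7]{MonNIP}. The third is the structure theorem of
\cite[\S4]{JSL}, which is applied through the forking calculus. We use none of
these. Beyond the basics of compactness, elementary submodels and saturation, we
need only Neumann's separation lemma, and we include its short proof.

Two observations take their place. First, if there are boundedly many
quantifier-free coordinate-wise non-algebraic types over a large model $\CC$,
then a small submodel $M$ distinguishes them all. Every automorphism of $\CC$
over $M$ therefore fixes them, and so \emph{extends by the identity} to any
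elementary extension of $\CC$. Since automorphisms preserve all formulas,
quantifiers need no separate treatment. Second, in a boolean combination of
mutually algebraic formulas, one can erase the constituents that connect two
given sets of variables. This one operation gives both the congruences and the
elementary submodels.

The rest of the argument owes much to earlier work. Passing from decompositions
to type-counting is the idea of \cite{BL}, and Lemma~\ref{count} reproves the
count made there. Components over a model, and the fact that a mutually
algebraic formula cannot hold across two of them, come from Laskowski
\cite[\S4]{JSL}. The closest precedent for Lemmas~\ref{converse} and~\ref{main}
is the work of Laskowski and Terry \cite{LT}, which \cite[Remark 2.6]{BL} offers
as another route to many types. In a finite relational language, they too fix a
model controlling the relevant quantifier-free types, prove a symmetry
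statement, and split tuples into mutually algebraic parts. They do so by
developing definitions and free products for these types, which the automorphism
argument lets us omit.

\section{Preliminaries}

Throughout, $T$ is a possibly incomplete $L$-theory, $|T|=|L|+\aleph_0$, and
tuples are finite. We begin with the definitions, the first from \cite{JSL} and
the next two from \cite{BL}.

\begin{definition}
An $L(M)$-formula $\theta(\zbar)$, with $\zbar$ non-empty, is \emph{mutually
algebraic} if for some $K<\omega$, each element of $M$ occurs in at most $K$
solutions of $\theta$. The structure $M$ is \emph{mutually algebraic} if each
$L(M)$-formula $\phi(\zbar)$ is equivalent in $M$ to a boolean combination of
mutually algebraic $L(M)$-formulas in subtuples of $\zbar$. The theory $T$ is
\emph{mutually algebraic} if all its models are.
\end{definition}

\begin{definition}
Write $\QF$ for the set of quantifier-free $L$-formulas and $\FO$ for the set of
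all $L$-formulas. A set $\Delta$ with $\QF\subseteq\Delta\subseteq\FO$ is
\emph{reasonable} if it is closed under boolean combinations and permutations of
variables. The \emph{$\Delta$-type} of $\cbar$ over $B$ consists of the formulas
$\phi(\xbar,\bbar)$ true of $\cbar$, where $\phi\in\Delta$ and $\bbar$ is from
$B$. We write $\cbar\equiv^\Delta_B\dbar$ for equality of $\Delta$-types over
$B$, and $\rtp_\Delta(N,B)$ for the number of $\Delta$-types over $B$ of tuples
from $N-B$. We omit $\Delta$ when it is $\FO$.

We call $T$ \emph{bounded} if there is a cardinal $\kappa$ with
$\rtp(N,M)\le\kappa$ whenever $M\preceq N\models T$, and \emph{$\QF$-bounded} if
the same holds for $\rtp_\QF$.
\end{definition}

\begin{definition}
Let $N=A\sqcup\bigsqcup_{i\in I}B_i$, and call the sets $B_i$ \emph{blocks}. A
tuple from $N-A$ splits into \emph{pieces}, one for each block it meets. For
repetition-free tuples $\cbar,\dbar$ from $N-A$, write $\cbar\sim_\Delta\dbar$
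if their pieces occupy the same sets of positions and corresponding pieces have
the same $\Delta$-type over $A$. The partition is a \emph{$\Delta$-congruence
over $A$} if $\cbar\sim_\Delta\dbar$ implies $\cbar\equiv^\Delta_A\dbar$.

A \emph{$(\kappa,\Delta)$-decomposition} is a $\Delta$-congruence in which $A$
and all blocks have size at most $\kappa$. It is a \emph{$(\kappa,\Delta)$-model
decomposition} if also $A\preceq N$ and $A\cup B_i\preceq N$ for all $i$. We say
$T$ \emph{admits} such decompositions if each of its models of size at least
$|T|$ has one. The pair $(\kappa,\Delta)$ is \emph{viable} if $\Delta$ is
reasonable and $\kappa\ge|T|$.
\end{definition}

The following is P.~M.~Neumann's separation lemma \cite{Neu}, phrased for types.
We recall the standard proof.

\begin{fact}\label{neumann}
Let $B,Y\subseteq N$, and let $p(\xbar)$ be a complete type over $B$ whose
realizations have no entry in $\acl(B)$. Then $p$ has a realization disjoint
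from $Y$ in some elementary extension of $N$.
\end{fact}

\begin{proof}
By compactness we may assume that $Y$ is finite, and we may take $N$
sufficiently saturated and homogeneous. Let $G=\Aut(N/B)$. It suffices to show
that if $X,Y$ are finite and each point of $X$ has infinite $G$-orbit, then
$gX\cap Y=\emptyset$ for some $g\in G$. We induct on $|X|$, the empty case being
trivial. Fix $a\in X$. After translating $X$, we may assume $a\notin Y$. For
each $y\in Y\cap Ga$, choose $g_y\in G$ with $g_ya=y$. By induction, some
$h\in G$ moves $X-\{a\}$ off $Y\cup\bigcup_y g_yY$. If $ha\notin Y$, take $g=h$.
If $ha=y\in Y$, take $g=g_y^{-1}h$.
\end{proof}

We next define a partition that makes sense in any theory.

\begin{definition}
Fix $M\preceq N$. For $a,b\in N$, write $a\approx b$ if $\acl(Ma)=\acl(Mb)$.
This is an equivalence relation, and $M$ is one of its classes. The other
classes are the \emph{components} of $N$ over $M$. Write $\abar\perp\bbar$ if no
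$\approx$-class meets both $\abar$ and $\bbar$.
\end{definition}

Each component has size at most $|M|+|T|$. By induction on the number of pieces,
the components form a $\Delta$-congruence over $M$ provided that, for all tuples
from $N-M$,
\begin{equation}\tag*{$(*)_\Delta$}
\abar\perp\bbar,\quad \abar'\perp\bbar',\quad
\abar\equiv^\Delta_M\abar',\quad \bbar\equiv^\Delta_M\bbar'
\quad\Longrightarrow\quad \abar\bbar\equiv^\Delta_M\abar'\bbar'.
\end{equation}
Components are tied to mutually algebraic formulas by the following observation;
compare \cite[Lemma 2.3]{JSL} and \cite[\S2.1]{cell}.

\begin{lemma}\label{class}
Let $M\preceq N$. A non-empty tuple $\cbar$ from $N$ satisfies a mutually
algebraic $L(M)$-formula if and only if it lies in a single $\approx$-class.
\end{lemma}

\begin{proof}
If $\cbar$ satisfies such a formula, then $c_j\in\acl(Mc_i)$ for all $i,j$.
Conversely, suppose $c_j\in\acl(Mc_i)$ for all $i,j$. Choose $k<\omega$ and
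$L(M)$-formulas $\theta_{ij}$ true of $(c_i,c_j)$ such that $\theta_{ij}(c_i,w)$
has at most $k$ solutions. Then
$\bigwedge_{i,j}\big(\theta_{ij}(z_i,z_j)\wedge
\exists^{\le k}w\,\theta_{ij}(z_i,w)\big)$
is mutually algebraic and true of $\cbar$.
\end{proof}

The next two lemmas show that mutual algebraicity amounts to the components
forming a congruence.

\begin{lemma}\label{structure}
Let $M$ be mutually algebraic and $M\preceq N$. Then $(*)_\Delta$ holds for
every reasonable $\Delta$, and $M\cup C\preceq N$ for every component $C$.
\end{lemma}

\begin{proof}
Given an $L(M)$-formula $\phi(\xbar,\ybar)$, write it as a boolean combination
of mutually algebraic $L(M)$-formulas. Obtain $\phi^*(\xbar,\ybar)$ by replacing
with ``false'' each constituent that has variables from both $\xbar$ and
$\ybar$. Then the following hold in $N$.
\begin{enumerate}
\item[(i)] If $\abar\perp\bbar$, then
$\phi(\abar,\bbar)\leftrightarrow\phi^*(\abar,\bbar)$. In particular, this
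applies when one tuple is from $M$ and the other is from $N-M$.
\item[(ii)] For all $\abar,\bbar$ from $N$, each of $\phi^*(\abar,\ybar)$ and
$\phi^*(\xbar,\bbar)$ is equivalent to an $L(M)$-formula.
\end{enumerate}
Indeed, (i) follows from Lemma~\ref{class}, and (ii) holds because $\phi^*$ is a
boolean combination of $L(M)$-formulas in $\xbar$ alone and in $\ybar$ alone.

Let $\abar,\abar',\bbar,\bbar'$ satisfy the hypotheses of $(*)_\Delta$, and let
$\phi(\xbar,\ybar)$ be a $\Delta$-formula with parameters from $M$. As
$\abar\equiv^\Delta_M\abar'$, the formulas $\phi(\abar,\ybar)$ and
$\phi(\abar',\ybar)$ have the same solutions in $M$. By (i), so do
$\phi^*(\abar,\ybar)$ and $\phi^*(\abar',\ybar)$. By (ii) and $M\preceq N$,
these last two formulas are equivalent in $N$. Likewise, $\phi^*(\xbar,\bbar)$
and $\phi^*(\xbar,\bbar')$ are equivalent in $N$. Thus
\[
\phi(\abar,\bbar)\Leftrightarrow\phi^*(\abar,\bbar)\Leftrightarrow
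\phi^*(\abar',\bbar)\Leftrightarrow\phi^*(\abar',\bbar')\Leftrightarrow
\phi(\abar',\bbar'),
\]
which proves $(*)_\Delta$.

For $M\cup C$ we apply the Tarski--Vaught test. Suppose $N\models\phi(a,\bbar)$,
where $\phi$ is an $L(M)$-formula, $\bbar$ is from $C$, and $a\notin M\cup C$.
By (i), $a$ satisfies $\phi^*(x,\bbar)$. By (ii), so does some $m\in M$, and
then $N\models\phi(m,\bbar)$ by (i).
\end{proof}

\begin{lemma}\label{converse}
Let $M_0\preceq M\preceq N$, where $N$ realizes every type over $M$. If the
components of $N$ over $M$ form an $\FO$-congruence, then $M_0$ is mutually
algebraic.
\end{lemma}

\begin{proof}
Suppose that corresponding subtuples of $\cbar,\dbar\in N^n$ satisfy the same
mutually algebraic $L(M)$-formulas. We show $\cbar\equiv_M\dbar$. The formulas
$z=z'$ and $z=m$, for $m\in M$, are mutually algebraic, so we may assume both
tuples are repetition-free and disjoint from $M$.

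Let $\cc$ be a non-empty subtuple of $\cbar$ lying in one component, and let
$\dd$ be the corresponding subtuple of $\dbar$. By Lemma~\ref{class}, $\cc$
satisfies a mutually algebraic $L(M)$-formula $\theta$. For each
$\psi\in\tp(\cc/M)$, the formula $\theta\wedge\psi$ is also mutually algebraic,
and so is true of $\dd$. Hence $\dd\equiv_M\cc$ and $\dd$ lies in one component.
The same applies with $\cbar$ and $\dbar$ exchanged. So $\cbar\sim_\FO\dbar$,
and therefore $\cbar\equiv_M\dbar$.

Thus the mutually algebraic formulas in subtuples of $(z_1,\dots,z_n)$ separate
the points of $S_n(M)$. By compactness, their boolean combinations give all its
clopen sets. In particular, any $L(M_0)$-formula $\phi(\zbar)$ is equivalent to
a boolean combination of formulas $\theta_i(\zbar_i,\mbar)$, with $\mbar$ from
$M$, that are mutually algebraic with some bound $K$. The equivalence and the
bound together form a first-order condition on $\mbar$ over $M_0$, so we may
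choose $\mbar$ in $M_0$.
\end{proof}

We now come to the main lemma.

\begin{lemma}\label{main}
If $T$ is $\QF$-bounded, then $T$ is mutually algebraic.
\end{lemma}

\begin{proof}
Finite structures are mutually algebraic, so fix an infinite $M_0\models T$, and
let $\kappa\ge|M_0|+|T|$ witness $\QF$-boundedness. Take
$M_0\preceq\CC\preceq N$, where $\CC$ is $\kappa^+$-saturated and strongly
$\kappa^+$-homogeneous, and $N$ realizes every type over $\CC$.

Let $Q$ be the set of $\QF$-types over $\CC$ of tuples from $N-\CC$. Then
$|Q|\le\kappa$, and by the choice of $N$, the group $\Aut(\CC)$ permutes $Q$.
Choose $M_0\preceq M\preceq\CC$ of size at most $\kappa$ containing, for each
pair of distinct members of $Q$, the parameters of a formula on which they
disagree. Each member of $Q$ is determined within $Q$ by its restriction to $M$,
and so is fixed by $\Aut(\CC/M)$.

\smallskip
\noindent\emph{Claim 1. If $\abar$ is from $N-\CC$ and $\bbar\equiv_M\bbar'$ are
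from $\CC$, then $\abar\bbar\equiv_M\abar\bbar'$.}

Take $\sigma\in\Aut(\CC/M)$ with $\sigma\bbar=\bbar'$, and extend it to a
permutation of $N$ by the identity on $N-\CC$. As $\sigma$ is an automorphism of
$\CC$ fixing each member of $Q$, this permutation preserves all quantifier-free
formulas. So it is an automorphism of $N$ over $M$, and it sends $\abar\bbar$ to
$\abar\bbar'$.

\smallskip
\noindent\emph{Claim 2. If $\abar\perp\bbar$ are from $\CC-M$, then there is
$\abar^*$ from $N-\CC$ with $\abar^*\equiv_{M\bbar}\abar$.}

Say that $\abar$ is \emph{free from} $\bbar$ if no entry of $\abar$ lies in
$\acl(M\bbar)$. In that case $\abar^*$ exists by Fact~\ref{neumann}, so it
suffices to show that $\perp$ implies freeness.

We first check that freeness is symmetric on tuples from $\CC-M$. Let $\abar$ be
free from $\bbar$, take $\abar^*$ as above, and let $b$ be an entry of $\bbar$.
As $b\notin M$, the type $\tp(b/M)$ has infinitely many realizations in $\CC$.
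By Claim~1, all of them realize $\tp(b/M\abar^*)$. So $b\notin\acl(M\abar^*)$,
and hence $b\notin\acl(M\abar)$.

Now let $\abar\perp\bbar$, and fix an entry $a$ of $\abar$. For each entry $b$
of $\bbar$ we have $a\not\approx b$, so one of $a,b$ is free from the other, and
by symmetry each is. Thus $\bbar$ is free from $a$. By symmetry again, $a$ is
free from $\bbar$. This proves the claim.

\smallskip
By Lemma~\ref{converse}, it remains to verify $(*)_\FO$ for $M\preceq\CC$. Let
$\abar,\abar',\bbar,\bbar'$ satisfy its hypotheses. Applying an element of
$\Aut(\CC/M)$ to $\abar'\bbar'$, we may assume $\abar'=\abar$. Then
$\abar\perp\bbar\bbar'$, so Claim~2 gives $\abar^*$ from $N-\CC$ with
$\abar^*\equiv_{M\bbar\bbar'}\abar$. Using Claim~1 for the middle step,
\[
\abar\bbar\equiv_M\abar^*\bbar\equiv_M\abar^*\bbar'\equiv_M\abar\bbar'.\qedhere
\]
\end{proof}

Finally, we count types in a decomposition, by the argument of
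\cite[Lemma 2.9]{BL}.

\begin{lemma}\label{count}
Let $(\kappa,\Delta)$ be viable, and let $\Gamma\in\{\QF,\FO\}$ with
$\Gamma\subseteq\Delta$. Given a $(\kappa,\Delta)$-decomposition of $N\models T$
over $A$, let $Y$ be the union of $A$ and any family of blocks. Then
$\rtp_\Gamma(N,Y)\le2^\kappa$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is closed under identifying variables, we need only consider
repetition-free tuples. A $\sim_\Delta$-class is specified by a partition of a
finite set of positions and finitely many $\Delta$-types over $A$, so there are
at most $2^\kappa$ classes. Suppose $\cbar\sim_\Delta\dbar$ are from $N-Y$. A
repetition-free tuple $\ebar$ from $Y-A$ shares no block with $\cbar$ or
$\dbar$, so $\cbar\ebar\sim_\Delta\dbar\ebar$, and hence
$\cbar\ebar\equiv^\Gamma_A\dbar\ebar$. Thus $\cbar\equiv^\Gamma_Y\dbar$.
\end{proof}

\section{Main results}

We now assemble the lemmas, beginning with the characterization by
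decompositions.

\begin{theorem}[{\cite[Theorem 3.1]{BL}}]\label{decomp}
For any theory $T$, the following conditions are equivalent.
\begin{enumerate}
\item $T$ admits $(\kappa,\Delta)$-decompositions for some viable
$(\kappa,\Delta)$.
\item $T$ admits $(\kappa,\Delta)$-decompositions for every viable
$(\kappa,\Delta)$.
\item $T$ admits $(\kappa,\Delta)$-model decompositions for some viable
$(\kappa,\Delta)$.
\item $T$ admits $(\kappa,\Delta)$-model decompositions for every viable
$(\kappa,\Delta)$.
\item $T$ is mutually algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(4)\Ra(2)\Ra(1)$ and $(4)\Ra(3)\Ra(1)$ are trivial. For
$(5)\Ra(4)$, given $N\models T$, choose $M\preceq N$ with $|M|\le|T|$. By
Lemma~\ref{structure}, the components of $N$ over $M$ form a
$(\kappa,\Delta)$-model decomposition for every viable $(\kappa,\Delta)$.

For $(1)\Ra(5)$, let $(\kappa,\Delta)$ witness (1). By Lemma~\ref{main}, it is
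enough to show that $\rtp_\QF(M',M)\le2^\kappa$ whenever $M\preceq M'\models T$.
We may assume $M$ is infinite. Take a $(\kappa,\Delta)$-decomposition of an
$(|M|+\kappa)^+$-saturated $N\succeq M$, and let $Y$ be the union of its base
and the blocks that meet $M$. Then $M\subseteq Y$ and $|Y|\le|M|+\kappa$. By
Fact~\ref{neumann} and saturation, the type over $M$ of any tuple from $M'-M$ is
realized by a tuple from $N-Y$. So Lemma~\ref{count} gives
$\rtp_\QF(M',M)\le\rtp_\QF(N,Y)\le2^\kappa$.
\end{proof}

The characterization by type-counting follows from the same lemmas, including
the explicit bound and the quantifier-free form.

\begin{theorem}[{\cite[Theorem 3.3]{BL}}]\label{bounded}
For any theory $T$, the following conditions are equivalent.
\begin{enumerate}
\item $T$ is mutually algebraic.
\item $\rtp(N,M)\le2^{|T|}$ whenever $M\preceq N\models T$.
\item $T$ is bounded.
\item $T$ is $\QF$-bounded.
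\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(2)\Ra(3)\Ra(4)$ are trivial, and $(4)\Ra(1)$ is
Lemma~\ref{main}. For $(1)\Ra(2)$, choose $M_0\preceq M$ with $|M_0|\le|T|$. By
Lemma~\ref{structure}, the components of $N$ over $M_0$ form a
$(|T|,\FO)$-decomposition. Any component meeting $M$ is contained in
$\acl(M)=M$, so Lemma~\ref{count} applies with $Y=M$ and $\Gamma=\FO$.
\end{proof}

We end by noting that the extension property behind Lemma~\ref{main} is itself
equivalent to mutual algebraicity.

\begin{remark}
A theory $T$ is mutually algebraic if and only if, whenever
$M\preceq M'\preceq N\models T$, every $\sigma\in\Aut(M'/M)$ extends by the
identity on $N-M'$ to an automorphism of $N$. The forward direction is a case of
\cite[Proposition 4.4]{JSL}. It also follows from Lemma~\ref{structure}: for
$\abar$ from $N-M'$ and $\bbar$ from $M'-M$, we have $\abar\perp\bbar$ and
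$\abar\perp\sigma(\bbar)$, so $\abar\bbar\equiv_M\abar\,\sigma(\bbar)$ by
$(*)_\FO$. Conversely, the proof of Lemma~\ref{main} uses $\QF$-boundedness only
to obtain the extensions in Claim~1. If these are given, the proof goes through
with $M=M_0$.
\end{remark}

\end{document}
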